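\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\p{\partial}
\def\e{{\rm e}}
\def\cA{{\cal A}}
\def\cC{{\cal C}}
\def\cD{{\cal D}}
\def\bD{\bar D}
\def\ep{\varepsilon}

\begin{document}
\title{\bf Conformal mechanics of the coupled perturbations of rotating Bertotti-Robinson spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the linearized Einstein-Maxwell-dilaton-axion equations on the rotating Bertotti-Robinson (RBR) geometry, whose conformal mechanics was known for test particles and test fields. Up to gauge transformations and finitely many non-propagating modes, the coupled perturbations are equivalent to six towers of free charged scalars on $AdS_2$. All conformal weights are obtained in closed form. The real discrete spectrum of a test scalar persists with exactly two exceptions for each azimuthal number $|m|\ge2$, which have the weight $h=\frac12+i\sqrt{|m|-1/4}$. These fields have exponentially growing modes for every reflecting boundary condition, although the spacetime has no ergoregion. The solution extends to the bosonic sector of $N=4$ supergravity on a family of throats joining the static Bertotti-Robinson spacetime ($\gamma=0$) to RBR ($\gamma=1$). In this family all weights are real if and only if $\gamma\le3/4$.
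\end{abstract}

\section{Introduction}
The $SL(2,R)$ symmetry of an extremal black hole throat turns its dynamics into a problem of conformal mechanics. For a charged particle on the Bertotti-Robinson (BR) spacetime one obtains a relativistic version \cite{Cl98} of the De Alfaro-Fubini-Furlan (DFF) model \cite{DFF}, whose spectrum is discrete in global time \cite{GiTo}. Rotation changes this picture. On the Kerr throat \cite{BaHo} some modes have complex conformal weights. These modes are responsible for superradiance and are a difficulty for the Kerr/CFT correspondence \cite{GHSS,AHMR,DRS}.

Cl\'ement and Gal'tsov \cite{CG} studied a rotating throat which seemed free of this problem, the rotating Bertotti-Robinson (RBR) solution \cite{CG0} of Einstein-Maxwell-dilaton-axion (EMDA) gravity. They showed that its radial dynamics is the relativistic DFF model, with the azimuthal momentum as the charge, and that a test scalar has a real discrete spectrum. The particle model was developed further in \cite{GaNe,Sa}. These results concern probes. The fields of the theory itself all mix on RBR, since the background carries both a Maxwell field and a non-constant axion.

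Such coupled problems are hard for rotating charged solutions. For Kerr-Newman the variables were separated only recently by Hintz \cite{Hi}, with near-extremal spectra given in \cite{DiBi}. The weights of the extremal throat have been computed numerically \cite{GrSa}. Already for Kerr, the non-axisymmetric weights involve spheroidal eigenvalues. In EMDA gravity the perturbations of static black holes are understood \cite{PRW}, but we know of no solution of the coupled equations on a rotating charged background.

Here we give the complete solution for RBR, and for a family of throats with rotation parameter $0\le\gamma\le1$ which ends on it. Every propagating perturbation is built by explicit differential operators from master fields obeying the conformal mechanics of \cite{CG}, with weights $j_l$ or $j_l\pm1$, where
\be\label{j}
j_l=\tfrac12+\sqrt{(l+\tfrac12)^2-\gamma^2m^2}.
\ee
A test scalar has $l\ge|m|$, so its weight $j_l$ is real. The full theory also contains modes with $l=|m|-1$. These make RBR unstable, and they fix the sharp threshold $\gamma=3/4$.

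Several ingredients are borrowed. The five-dimensional lift of RBR is a Lorentzian coset of the type of \cite{GMM,PaTs}, and a coset description of a rotating throat was given in \cite{JoMy}. For $0<\gamma<1$ the lift is a current-current deformation of $AdS_3\times S^3$. A string mass-shell formula analogous to (\ref{j}) was found for such deformations in \cite{AHSS}, and full spectra with stability bounds are known for deformations which preserve $AdS_3$ \cite{ELS}. The form of our linearized equations comes from double field theory \cite{HuZw,BHL,HoMa} and from the mixed torsionful connection of \cite{Lee}; we derive what we need. What is new is the complete four-dimensional spectrum, with the reconstruction of the fields, and the resulting instability and threshold.

In section 2 we present the backgrounds and two frames adapted to them. Section 3 puts the linearized equations into algebraic form. In section 4 they are reduced to conformal mechanics. The energy spectrum and the instability are treated in section 5, and section 6 contains some remarks.

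\section{RBR solutions to dilaton-axion gravity}
We consider the theory with $p$ vector fields $A^I$,
\be\label{act}
S=\frac1{16\pi}\int d^4x\sqrt{|g|}\Big\{R-2(\p\Phi)^2-\tfrac12\e^{4\Phi}(\p\kappa)^2
-\e^{-2\Phi}F^I_{\mu\nu}F^{I\mu\nu}-\kappa F^I_{\mu\nu}\tilde F^{I\mu\nu}\Big\}.
\ee
This is EMDA gravity for $p=1$, and the bosonic sector of pure $N=4$ supergravity for $p=6$. Put $\cA^I=-\sqrt2A^I$, $s=\sin\theta$, $c=\cos\theta$ and
\[
\rho=\sqrt{1+x^2},\quad a=x\,dt,\quad \ep=da,\quad \varpi=d\varphi+\gamma a,\quad \alpha=\sqrt{1-\gamma^2}.
\]
The backgrounds are
\be\label{bg}
\begin{gathered}
ds^2=ds_2^2+d\theta^2+s^2\varpi^2,\qquad ds_2^2=-\rho^2dt^2+dx^2/\rho^2,\\
\cA^1=c\,\varpi,\qquad \cA^2=\alpha a,\qquad \Phi=0,\qquad \kappa=\gamma c,
\end{gathered}
\ee
the sign of $\kappa$ being tied to the orientation. For $\gamma=1$ one vector field suffices, and (\ref{bg}) is the geodesically complete solution $RBR^+$ of \cite{CG}. For $\gamma<1$ we need $p\ge2$, and $\gamma=0$ gives BR. There is no ergoregion, since $g_{tt}=-1-(1-\gamma^2s^2)x^2$.

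We use the standard lift to $4+p$ dimensions \cite{MaSc},
\be\label{lift}
d\hat s^2=\e^{2\Phi}ds^2+\eta^I\eta^I,\qquad H=H_4+\eta^I\wedge d\cA^I,\qquad \eta^I=dy^I+\cA^I .
\ee
Here $H_4=\pm\e^{4\Phi}*d\kappa$, with the sign for which the axion equation reads $dH=0$. Fields of this form solve the equations of (\ref{act}) if and only if $dH=0$ and
\begin{align}
S_{MN}&\equiv R_{MN}-\tfrac14H_{MPQ}H_N{}^{PQ}+2\nabla_M\nabla_N\Phi=0,\nonumber\\
T_{MN}&\equiv \nabla^PH_{PMN}-2H_{PMN}\nabla^P\Phi=0,\label{ns}\\
&\quad R+4\nabla^2\Phi-4(\p\Phi)^2-\tfrac1{12}H^2=0.\nonumber
\end{align}

For (\ref{bg}) one has $H_4=\gamma s^2\varpi\wedge\ep$. Write $y^1=\psi$, $y^2=y$ and
\[
w=\varpi+c\,d\psi,\qquad u=dy+\alpha a,\qquad v=\gamma w+\alpha u,\qquad \Omega=dc\wedge d\psi ,
\]
so that $dw=\Omega+\gamma\ep$ and $dv=\ep+\gamma\Omega$. Then
\be\label{up}
d\hat s^2=ds_2^2+d\theta^2+s^2d\psi^2+w^2+u^2+\sum_{I>2}(dy^I)^2,\qquad H=v\wedge\ep-w\wedge\Omega ,
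\ee
and $dH=0$. With $\psi$ of period $4\pi$, the angles $(\theta,\varphi,\psi)$ are Euler angles on $S^3$. The vector dual to $v$ is $V=\gamma\p_\varphi+\alpha\p_y$. For $p=1$ everything involving $y$ is omitted, including the vector $W$ below.

Let us introduce two global frames. The first consists of the $\p_I=\p/\p y^I$ and
\be\label{f1}
E_\pm=\rho\p_x\pm\rho^{-1}(\p_t-xV),\qquad
J_\pm=\e^{\pm i\psi}\big[\p_\theta\mp is^{-1}(\p_\varphi-c\p_\psi)\big].
\ee
The second consists of the $\p_I$ with $I>2$ and
\be\label{f2}
\begin{gathered}
L_0=\p_t,\qquad L_\pm=\e^{\pm it}\big[\rho\p_x\pm i\rho^{-1}(x\p_t+V)\big],\\
K_\pm=\e^{\pm i\varphi}\big[\p_\theta\mp is^{-1}(\p_\psi-c\p_\varphi)\big],\qquad W=\gamma\p_y-\alpha\p_\varphi .
\end{gathered}
\ee
In each frame, a $\pm$ pair is null with scalar product $2$, and the other vectors are orthonormal and orthogonal to the pairs, $L_0$ being timelike. The vectors $L_A=(L_0,L_\pm)$ and $(J_\pm,\p_\psi)$ generate the $SL(2,R)\times SU(2)$ symmetry of (\ref{up}).

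These frames are adapted to the connections
\[
\nabla^\pm_M\lambda_N=\nabla_M\lambda_N\mp\tfrac12H_{MN}{}^P\lambda_P .
\]
A Killing vector $k$ is $\nabla^\pm$-parallel if and only if $dk=\pm i_kH$. This holds with the upper sign for $\p_I$, and with the lower sign for $\p_t$, $W$ and $\p_{I>2}$. By symmetry it extends to $J_\pm$ and $L_\pm$ respectively.

For the two remaining planes, view (\ref{up}) as a bundle over $AdS_2\times S^2_{\theta\psi}$ with orthonormal fibre forms $n^i$, where $dn^i=F^i$ and $H=n^i\wedge G^i$. The base components of the connection forms are $\omega_{ab}-\frac12(F^i\pm G^i)_{ab}n^i$. This equals $\omega_{ab}-\ep_{ab}v$ for $\nabla^+$ and $\omega_{ab}-\Omega_{ab}w$ for $\nabla^-$. Since $\omega^0{}_1=a$ and $\omega_{\psi\theta}=c\,d\psi$, we find
\be\label{conn}
\nabla^+E_\pm=\pm(a-v)E_\pm,\qquad \nabla^-K_\pm=\mp i\gamma a\,K_\pm .
\ee

This also verifies that (\ref{bg}) is a solution. The curvature of $\nabla^+$ is the two-form $d(a-v)=-\gamma\Omega$ times a boost of the plane $E_\pm$. As $\Omega$ is orthogonal to this plane, the Ricci tensor of $\nabla^+$ vanishes, which is the content of the first two equations (\ref{ns}). The third follows from $H^2=0$.

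\section{Linearized field equations}
We consider smooth perturbations, with no falloff imposed on them or on the gauge parameters. We take $\delta\cA^I$ to be globally defined, which only excludes the variations of the $p$ magnetic charges, and we ignore constant shifts of $\kappa$. Then $\delta H-d(\delta\cA^I\wedge\eta^I)$ is a closed three-form on $R^2\times S^2$, hence exact, and $\delta H=db$. With $k_{MN}=\delta\hat g_{MN}$, define
\be\label{edef}
e_{MN}=k_{MN}+b_{MN},\qquad \chi=k^M{}_M-4\delta\Phi .
\ee
The perturbations which keep the form (\ref{lift}) are exactly the $y^I$-independent pairs $(e,\chi)$ with $e(\p_I,\cdot)=0$.

Let $\cD$ act as $\nabla^+$ on the first index of $e$ and as $\nabla^-$ on the second. We denote by $D$ and $\bD$ the gradients which create a first and a second index, and by $D\cdot$ and $\bD\cdot$ the corresponding divergences. A diffeomorphism $\xi$ combined with $\delta b=i_\xi H+d\mu$ gives
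\be\label{gauge}
\delta e=D\bar\lambda+\bD\lambda,\qquad \delta\chi=D\cdot\lambda+\bD\cdot\bar\lambda ,
\ee
where $\lambda=\xi-\mu$ and $\bar\lambda=\xi+\mu$ are $y^I$-independent and $\lambda(\p_I)=0$. These transformations comprise the four-dimensional gauge symmetries and the ambiguity in $b$. The closed non-exact two-form on $S^2$ is included, through $\bar\lambda\propto\eta^1$.

We refer the first index to the frame (\ref{f1}) and the second to (\ref{f2}). A component has $\beta=\pm1$ if its first index is $E_\pm$, and $\sigma=\pm1$ if its second index is $K_\pm$; otherwise these numbers are zero. For azimuthal number $m$ the components vary as $\e^{i(m+\sigma)\varphi}$, and those along $J_\pm$ vary as $\e^{\pm i\psi}$. By (\ref{conn}),
\[
\cD=d-\beta(a-v)+i\sigma\gamma a
\]
on components. Put
\be\label{R}
q=\gamma m,\qquad Z=iq+\beta,\qquad R_\pm=\rho\p_x\pm\rho^{-1}(\p_t-xZ).
\ee
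Then the operators which occur in $D$ and $D\cdot$ are $R_\pm$ and $J_\pm$, and $R_\pm$ shifts $\beta$ by $\pm1$. Those in $\bD$ and $\bD\cdot$ are $L_A$ with $V$ replaced by $Z$, together with $K_\pm$ and $W=-i\alpha m$.

Now $(J_\pm,\p_\psi)$ and $(K_\pm,\p_\varphi)$ are the two commuting sets of invariant vector fields on $SU(2)$. Their common Casimir $\Delta$ has eigenvalues $-\Lambda=-l(l+1)$. Likewise $(R_\pm,Z)$ and $L_A$ are the two commuting sets on $SL(2,R)$, with metric $ds_2^2+(dz+a)^2$, acting on functions proportional to $\e^{Zz}$. Their Casimir is
\be\label{cas}
\cC=L^AL_A=\p_x\rho^2\p_x-\rho^{-2}(\p_t-xZ)^2+Z^2,\qquad R_\pm R_\mp=\cC-Z^2\pm Z .
\ee
Therefore {\em the barred operators commute with the unbarred ones, and all of them commute with}
\be\label{box}
\Box=\cC+\Delta+q^2 .
\ee
Moreover $D\cdot D=\Box$ on fields with no first index, and $\bD\cdot\bD=\Box$ on fields with no second index. Finally, adding the contributions of the $AdS_2$, sphere, $V$ and $W$ directions gives
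\be\label{rough}
\begin{split}
\cD^P\cD_P&=(\cC-Z^2)+\big(\Delta+(m+\sigma)^2\big)+(Z+i\gamma\sigma)^2-\alpha^2(m+\sigma)^2\\
&=\Box+2i\gamma\beta\sigma .
\end{split}
\ee

Let us show that the linearized field equations are
\begin{gather}
\Box e-D(D\cdot e)-\bD(\bD\cdot e)+D\bD\chi=0,\label{eq}\\
\Box\chi=D\cdot\bD\cdot e .\label{dil}
\end{gather}
Denote by $\simeq$ equality up to terms algebraic in $e$. From the definitions and (\ref{rough}),
\begin{gather*}
\Box e_{MN}\simeq\nabla^2e_{MN}+H_M{}^{PQ}\nabla_Pe_{QN}-H_N{}^{PQ}\nabla_Pe_{MQ},\\
(D\cdot e)_N=\nabla^Pe_{PN}-\tfrac12H_N{}^{PQ}b_{PQ},\qquad
(\bD\cdot e)_M=\nabla^Pe_{MP}-\tfrac12H_M{}^{PQ}b_{PQ}.
\end{gather*}
The left-hand side of (\ref{eq}) is then, in the sense of $\simeq$,
\begin{multline*}
\nabla^2k_{MN}-2\nabla_{(M}\nabla^Pk_{N)P}+\nabla_M\nabla_N\chi+H_{(M}{}^{PQ}(db)_{N)PQ}+\nabla^P(db)_{PMN}\\
+H_M{}^{PQ}\nabla_Pk_{QN}-H_N{}^{PQ}\nabla_Pk_{QM}-H_{MN}{}^Q\big(\nabla^Pk_{PQ}-\tfrac12\nabla_Q\chi\big).
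\end{multline*}
The first four terms are $\simeq-2\delta S_{MN}$, and the others are $\simeq\delta T_{MN}$. So the left-hand side of (\ref{eq}) differs from $\delta T-2\delta S$ by an algebraic operator acting on $e$.

Both expressions are invariant under (\ref{gauge}): the first by the commutation relations, the second because the background is a solution. The algebraic operator therefore annihilates every $D\bar\lambda$. At any given point $D\bar\lambda$ can take any value allowed by $e(\p_I,\cdot)=0$, so this operator vanishes. This proves (\ref{eq}). The variation of the last equation (\ref{ns}) is
\[
\nabla^M\nabla^Nk_{MN}-\tfrac12H^{MNP}\nabla_Mb_{NP}-\nabla^2\chi=0,
\]
which is (\ref{dil}).

\section{Conformal mechanics}
The equations and the gauge transformations preserve $m$ and the eigenvalue of $\Delta$, so we work at fixed integers $(l,m)$. A component exists only if $|m+\sigma|\le l$. Hence $l\ge|m|-1$, and for $l=|m|-1$ only the components with $\sigma=-{\rm sign}\,m$ are present. We first assume $l\ge1$.

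The gauge can be fixed algebraically. For a field $A$ with a first index and a field $U$ with a second index, define
\[
PA=-\frac{J_+A(J_-)+J_-A(J_+)}{2\Lambda},\qquad
\bar PU=-\frac{K_+U(K_-)+K_-U(K_+)}{2(\Lambda-m^2)},
\]
with $\bar P=0$ if $l=|m|-1$. Then $PD=1$ and $\bar P\bD=1$. Also, $P$ commutes with $\Box$ and the barred operators, and $\bar P$ with $\Box$ and the unbarred ones. The projector $(1-DP)(1-\bD\bar P)$ changes $e$ by a gauge transformation and annihilates every pure gauge. Each gauge class thus has a unique $e$ with $Pe=\bar Pe=0$.

In this gauge, applying $P\bar P$ to (\ref{eq}) gives $\chi=0$. Applying $P$ and $\bar P$ separately then gives $D\cdot e=0$ and $\bD\cdot e=0$. Solutions modulo gauge are therefore in one-to-one correspondence with the solutions of
\be\label{tt}
\Box e=0,\qquad Pe=D\cdot e=0,\qquad \bar Pe=\bD\cdot e=0,
\ee
and (\ref{dil}) holds automatically. The first equation says that every component has $\cC=\Lambda-q^2=j(j-1)$, with $j=j_l$ as in (\ref{j}). The other conditions act on the two indices separately.

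Consider the first index. For $l\ge1$ the operators $J_\pm$ map the $\psi$-independent functions bijectively onto those varying as $\e^{\pm i\psi}$. On $\ker\Box$, equation (\ref{cas}) gives $R_\pm R_\mp=\Lambda\pm iq$ for $\beta=0$, and $R_\pm R_\mp=\Lambda\mp iq$ for $\beta=\pm1$. So $R_\pm$ maps the solutions with $\beta=0$ bijectively onto those with $\beta=\pm1$. The conditions $Pe=D\cdot e=0$ are then solved uniquely by
\be\label{first}
e(J_\pm,\cdot)=\pm iJ_\pm U_1,\qquad e(E_\pm,\cdot)=\pm(\Lambda\pm iq)R_\pm U_2 .
\ee
Here $U_1$ and $U_2$ are independent fields with a second index only, each subject to
\[
\Box U=0,\qquad \bar PU=0,\qquad \bD\cdot U=0 .
\]

These conditions split into three parts. The first involves only $U(K_\pm)$, which obey $\bar PU=0$. On scalars $K_\mp K_\pm=-[\Lambda-m(m\pm1)]$. For $l\ge|m|+1$ the general solution is thus
\be\label{sph}
U(K_\pm)=\pm[\Lambda-m(m\mp1)]K_\pm X,\qquad \cC X=j(j-1)X .
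\ee
For $l=|m|$ only one of the two components exists, and the condition sets it to zero. For $l=|m|-1$ there is again one component, but now there is no condition. That component is itself a master field $X$ with $\cC X=j(j-1)X$.

The other two parts require $l\ge|m|$, in which case
\be\label{jb}
j(j-1)=\Lambda-q^2\ge l\ge1,\qquad j\ge\tfrac12(1+\sqrt5).
\ee
The $p-1$ components $U(W)$ and $U(\p_{I>2})$ are free master fields with $\cC=j(j-1)$. The divergence condition $L^AU(L_A)=i\alpha m\,U(W)$ is solved by
\be\label{flat}
U(L_A)=\frac{i\alpha m}{j(j-1)}L_AU(W)+Y_A,\qquad L^AY_A=0,\quad \cC Y_A=j(j-1)Y_A .
\ee

It remains to solve for $Y_A$, which we do by the usual factorization for a massive vector in three dimensions. Regard $\e^{iqz}Y_A$ as the components $Y(L_A)$ of a divergence-free one-form $Y$ on $AdS_3$, with metric $ds_2^2+(dz+a)^2$. Define the curl $N$ by
\[
dY=i_{NY}\big[(dz+a)\wedge\ep\big].
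\]
The Ricci tensor is $-\frac12$ times the metric, so $N^2=\nabla^2+\frac12$ on divergence-free forms. The Killing vectors satisfy $NL_A=-L_A$ and $\nabla^2L_A=\frac12L_A$. By the Leibniz rule,
\[
\cC(L_A\cdot Y)=\nabla^2(L_A\cdot Y)=L_A\cdot(N^2+N)Y .
\]
Hence $(N+j)(N-j+1)Y=0$. By (\ref{jb}) the two roots are real, distinct and non-zero. So $Y$ is a unique sum of solutions of $NY=nY$ with $n=j-1$ and $n=-j$, and any such solution is divergence-free.

Let $X=Y(\p_z)$ and $Y_\pm=Y(E_\pm)$, with $V$ replaced by $\p_z$ in $E_\pm$, and assign $\beta=\pm1$ to $Y_\pm$. The three components of $NY=nY$ are
\be\label{curl}
(iq\pm n)Y_\pm=R_\pm X,\qquad R_+Y_--R_-Y_+=2(1-n)X .
\ee
The first two determine $Y_\pm$. By (\ref{cas}) the third then becomes
\[
n\,\cC X+(n-1)q^2X=(n-1)(q^2+n^2)X,
\]
that is, $\cC X=n(n-1)X$. The two roots therefore give one free master field each, of weights $j-1$ and $j+1$.

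We now dispose of $l=0$, where the first index can only be $E_\pm$. For $|m|=1$ there are two components $e_\pm$. With $F=R_+e_--R_-e_+$, equation (\ref{eq}) reads $2iq\,e_\pm=R_\pm F$. If $q\ne0$, then $e$ is pure gauge. If $q=0$, then $F$ is a constant which determines $e$ up to gauge.

For $l=m=0$ the perturbation keeps the form (\ref{up}), with $ds_2^2$, $\Phi$ and the $AdS_2$ parts of the fibre connections replaced by arbitrary fields of $(t,x)$. Writing the curvatures of these parts as $f^i\ep$, equations (\ref{ns}) imply
\[
(\tfrac12R^{(2)}+f^if^i)g_{ab}+2\nabla_a\nabla_b\Phi=0,\qquad d(\e^{-2\Phi}f^i)=0 .
\]
The trace-free part of the first equation makes $\delta\Phi$ a combination of $1$, $x$, $\rho\cos t$ and $\rho\sin t$. If $\delta\Phi$ and the constants $\delta(\e^{-2\Phi}f^i)$ vanish, then $\delta R^{(2)}=0$. A curvature-preserving perturbation of a simply connected space of constant curvature is a diffeomorphism \cite{Kh}. After removing it, the perturbations of the connections are closed, hence pure gauge. Thus the whole $l=0$ sector is finite-dimensional modulo gauge.

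This gives our main result. {\em For $l\ge1$, the solutions of the linearized equations of (\ref{act}) on (\ref{bg}), modulo gauge, are in one-to-one correspondence with independent master fields $X(t,x)$ obeying}
\be\label{master}
\p_x(\rho^2\p_xX)-\rho^{-2}(\p_t-iqx)^2X-q^2X=h(h-1)X,\qquad q=\gamma m,
\ee
{\em with the following weights:}
\be\label{table}
\begin{array}{c|c|c}
h&\mbox{range of }l\ge1&\mbox{multiplicity}\\ \hline
j_l+1&l\ge|m|&2\\
j_l-1&l\ge|m|&2\\
j_l&l\ge|m|+1\ \mbox{ or }\ l=|m|-1&2\\
j_l&l\ge|m|&2(p-1)
\end{array}
\ee
The fields are recovered from (\ref{edef}), (\ref{first}), (\ref{sph}), (\ref{flat}) and (\ref{curl}), with $\chi=0$. The $4+2p$ towers match the number of bosonic degrees of freedom; for EMDA gravity there are six.

Equation (\ref{master}) describes a scalar of charge $q$ in a constant electric field on $AdS_2$. It is the radial equation of \cite{CG}, with the Casimir of the test field replaced by $h(h-1)$. On the Poincar\'e patch it therefore gives the same relativistic DFF model, now for the whole linearized theory.

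\section{Energy spectrum and instability}
By (\ref{jb}), all weights with $l\ge|m|$ are real and exceed $\frac12$. The only other weights belong to the two fields with $l=|m|-1$, $|m|\ge2$:
\be\label{low}
h=\tfrac12+\sqrt{(|m|-\tfrac12)^2-\gamma^2m^2}.
\ee
This is complex precisely when $\gamma>1-1/(2|m|)$. So {\em all weights are real if and only if $\gamma\le3/4$}. For $3/4<\gamma<1$ finitely many are complex. On RBR itself,
\be
h=\tfrac12+i\sqrt{|m|-\tfrac14}\qquad\mbox{for every }|m|\ge2 .
\ee
The value $l=|m|-1$ is the lowest Landau level of a charged vector in the magnetic field $\Omega$. The mechanism is thus that of Nielsen and Olesen \cite{NiOl}, known on $AdS_2\times S^2$ for Yang-Mills fields \cite{MRS}. Here the charge is the angular momentum.

One of the two fields takes a simple four-dimensional form. For $m\ge2$, let $U_2=0$ and $U_1(K_-)\propto Xs^{m-1}\e^{i(m-1)\varphi}$. With $\zeta=d\theta+isc\,\varpi$, equation (\ref{first}) gives
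\[
e=Xs^{m-2}\e^{im\varphi}\,\zeta\otimes(\zeta-is\eta^1),
\]
so that
\be\label{expl}
\begin{gathered}
\delta(\e^{2\Phi}ds^2)=Xs^{m-2}\e^{im\varphi}\zeta^2,\qquad
\delta\cA^1=-\tfrac i2Xs^{m-1}\e^{im\varphi}\zeta,\\
\delta\Phi=\tfrac14Xs^m\e^{im\varphi},\qquad \delta H_4=-2\,\delta\cA^1\wedge d\cA^1 .
\end{gathered}
\ee
This is smooth at the poles, because $\e^{i\varphi}\zeta$ is. It is not pure gauge, because $\delta\Phi$ is gauge invariant.

Formula (\ref{expl}) allows a check independent of section 3. Equations (\ref{ns}) imply $-2\nabla^2\delta\Phi=\frac16\delta(H^2)$, and direct substitution gives $\frac16\delta(H^2)=4m\,\delta\Phi$. On $\delta\Phi$ one has $\nabla^2=\cC+q^2-m(m+1)$. Hence $\cC=m(m-1)-q^2$, in agreement with (\ref{low}).

Let us now find the frequencies. For $X\propto\e^{-i\omega t}$, put $\xi=(x+i)/(x-i)$ and $2\nu=\omega-iq$. As in \cite{CG}, equation (\ref{master}) is solved by
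\[
X_\pm=\frac{\xi^{\pm\nu}(1-\xi)^h}{\Gamma(1\pm2\nu)}\,F(h\pm\omega,h\mp iq;1\pm2\nu;\xi),
\]
and these solutions are independent if $2\nu$ is not an integer. As $x$ goes from $+\infty$ to $-\infty$, $\arg\xi$ goes from $0$ to $2\pi$. For non-integer $2h$, the Gauss connection formula gives the leading term of each of the two asymptotic series:
\be\label{asym}
X_\pm\sim\sum_{r=h,\,1-h}f_\pm(r)\Big(\frac2{|x|}\Big)^{r}\times
\begin{cases}\e^{-i\pi r/2},&x\to+\infty,\\ \e^{i\pi r/2\pm2\pi i\nu},&x\to-\infty,\end{cases}
\ee
where
\[
f_\pm(r)=\frac{\Gamma(1-2r)}{\Gamma(1-r\pm\omega)\,\Gamma(1-r\mp iq)} .
\]

For real $h\ge\frac12$ we impose the usual falloff $|x|^{-h}$ at both ends. The reflection formula for $\Gamma$ gives
\[
f_-(1-h)f_+(h)-f_+(1-h)f_-(h)=-\frac{\sin2\pi\nu}{\pi(2h-1)} .
\]
With this, (\ref{asym}) shows that the Wronskian of the two solutions normalized to $|x|^{-h}$ at the respective ends is a non-zero multiple of
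\[
\frac{\Gamma(2h)^2}{\Gamma(h+\omega)\Gamma(h-\omega)\Gamma(h+iq)\Gamma(h-iq)} .
\]
By continuity this also holds for integer $2h$ and $2\nu$. The frequencies are therefore
\be\label{spec}
\omega=\pm(h+n),\qquad n=0,1,2,\dots
\ee
For $\gamma\le3/4$ this is the spectrum of all the propagating fields, so these throats are mode stable.

For $h=\frac12+i\delta$ with $\delta>0$, both terms in (\ref{asym}) decay as $|x|^{-1/2}$. The flux through a boundary vanishes when their coefficients have equal moduli. A reflecting boundary condition sets the ratio of these coefficients to a fixed phase, $\e^{i\eta_R}$ at $x=+\infty$ and $\e^{i\eta_L}$ at $x=-\infty$. The frequencies then solve
\be\label{quant}
B^R_+B^L_-=\e^{2\pi i\omega+2\pi q}\,B^R_-B^L_+ ,
\ee
where
\begin{align*}
B^R_\pm&=\e^{\pi\delta/2}f_\pm(h)-\e^{i\eta_R-\pi\delta/2}f_\pm(1-h),\\
B^L_\pm&=\e^{-\pi\delta/2}f_\pm(h)-\e^{i\eta_L+\pi\delta/2}f_\pm(1-h).
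\end{align*}

Put $\omega=\e^{\pi n/\delta}\omega'$, with $\omega'$ in a compact subset of the upper half-plane, and let the integer $n$ tend to infinity. By Stirling's formula,
\[
\frac{\Gamma(\frac12\pm\omega)}{\Gamma(1-r\pm\omega)}=(\pm\omega)^{r-1/2}\big(1+O(1/\omega)\big).
\]
So each function $(-1)^n\Gamma(\frac12\pm\omega)B_\pm$ converges uniformly to a non-zero combination of $\omega'^{\,i\delta}$ and $\omega'^{\,-i\delta}$, while $\e^{2\pi i\omega}\to0$. The limit obtained from $B^R_+$ vanishes when
\[
\omega'^{\,2i\delta}=\e^{i\eta_R-\pi\delta}\,
\frac{\Gamma(2i\delta)\,\Gamma(\frac12-i\delta-iq)}{\Gamma(-2i\delta)\,\Gamma(\frac12+i\delta-iq)} .
\]
The phase of this equation fixes $|\omega'|$ up to powers of $\e^{\pi/\delta}$. Its modulus gives
\be
\arg\omega'=\frac\pi2+\frac1{4\delta}\ln\frac{\cosh\pi(q+\delta)}{\cosh\pi(q-\delta)} .
\ee
The logarithm is smaller than $2\pi\delta$ in absolute value, so there is a root $\omega'_0$ in the open upper half-plane. By Hurwitz's theorem, for all large $n$ equation (\ref{quant}) has roots
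\be
\omega_n=\e^{\pi n/\delta}\big(\omega_0'+o(1)\big),\qquad {\rm Im}\,\omega_n\to+\infty .
\ee
Thus {\em for $\gamma>3/4$, and in particular on RBR, there are exponentially growing modes with unbounded growth rates for every choice of $\eta_L$ and $\eta_R$}. Similar consequences of complex weights were found on the Kerr throat \cite{AHMR} and for charged scalars on $AdS_2$ \cite{FLMV}.

\section{Concluding remarks}
The conformal mechanics found in \cite{CG} for probes governs all bosonic perturbations of RBR. Its stability properties, however, cannot be read off from a test scalar. Confined geodesics, a real scalar spectrum and an everywhere timelike Killing vector coexist here with infinitely many complex weights.

The spectrum (\ref{table}) can be compared with that of other throats. For $p=1$ and $m=0$ it contains $h=1$ twice, $h=2$ four times, and every higher integer six times. This coincides with the axisymmetric weights $h=l+1$ of two scalars, a photon and a graviton on the Kerr throat. For $m\ne0$, the pattern found numerically for Kerr-Newman \cite{GrSa} is that complex weights first appear at $|m|=2$, and are finite in number before they become infinite. Equation (\ref{low}) realizes this pattern in closed form.

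Our analysis is linear and bosonic, and the boundary conditions were imposed on the master fields. We have not examined the second-order constraints which restrict excitations of the Kerr throat \cite{AHMR,DRS}. All diffeomorphisms were counted as gauge, including the asymptotic Virasoro transformations of \cite{CG}, so their charges are not addressed. The method relies on the parallel vectors of the lift (\ref{up}), and we do not know whether it extends to the general extremal EMDA throat.

\end{document}
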